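\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\nc}{\nabla^{nc}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}

\title{\textbf{Totally lightlike conformal holonomy via one bracket identity and application to twistor spinors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

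\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lischewski: if the conformal holonomy of a pseudo-Riemannian conformal manifold preserves a totally lightlike subspace of dimension $k$, then near each point of an open dense set some metric in the conformal class has a parallel, totally lightlike distribution of rank $k-1$ containing the image of its Ricci tensor. A one-line identity for the tractor connection produces an involutive distribution on the bundle of scales, and a level set of one of its first integrals is the required metric. The argument is the same for all $k\geq 1$ and all signatures. It works on an explicit open set, which in the application to twistor spinors in signatures $(2,2)$, $(3,2)$ and $(3,3)$ is the complement of the zero set of the spinor.
\end{abstract}

\section{Introduction}

A conformal manifold $(M,c)$ of signature $(p,q)$ and dimension $n=p+q\geq 3$ carries a canonical Cartan geometry, and with it the standard tractor bundle $\cT(M)$. This vector bundle has a metric of signature $(p+1,q+1)$, a metric connection $\nc$ and a distinguished lightlike line subbundle $\cI$. The holonomy group of $\nc$ is the conformal holonomy $Hol(M,c)\subset O(p+1,q+1)$. A basic question is what an invariant subspace of this group says about the metrics in $c$.

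The answers are local and hold on an open dense subset. An invariant line gives an Einstein metric, which is Ricci-flat if the line is lightlike \cite{beg,baju}. A nondegenerate invariant subspace of dimension and codimension at least two gives a product of Einstein metrics \cite{arm,nc,leihabil}. If an invariant subspace $V$ is degenerate, then $V\cap V^\perp$ is nonzero, invariant and totally lightlike, so it remains to understand totally lightlike subspaces. Planes of this kind were treated by Leistner \cite{lst} in Lorentzian signature and by Leistner and Nurowski \cite{ln} in any signature. Leitner \cite{nc} considered subspaces defined by an invariant decomposable form.

The general case is due to Lischewski. It was first stated in \cite{li13} and is the main theorem of \cite{li14}. The aim of this article is a simpler proof. In the statement, $\pr_{TM}$ denotes the middle component in the splitting $\cT(M)\cong\underline{\R}\oplus TM\oplus\underline{\R}$ given by a metric in $c$, see Section \ref{basic}.

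\begin{theorem}[{\cite[Theorem 1]{li14}}]\label{main}
Let $\cH\subset\cT(M)$ be a parallel, totally lightlike subbundle of rank $k\geq 1$. Then
\[
\tM:=\{x\in M\mid \cH_x\not\subset\cI_x^\perp\}
\]
is open and dense, and over $\tM$ the spaces $L:=\pr_{TM}(\cH\cap\cI^\perp)$ form an integrable, totally lightlike distribution of rank $k-1$. Each point of $\tM$ has a neighbourhood $U\subset\tM$ with a metric $g\in c_{|U}$ for which
\begin{equation}\label{walker}
L\text{ is parallel for }\nabla^g\qquad\text{and}\qquad Ric^g(TU)\subset L.
\end{equation}
Conversely, if a totally lightlike distribution $L$ of rank $k-1$ on a pseudo-Riemannian manifold $(U,g)$ satisfies \eqref{walker}, then the subbundle of $\cT(U)$ given in the splitting of $g$ by
\begin{equation}\label{normal}
\cH=\{(0,Y,\beta)\mid Y\in L,\ \beta\in\R\}
\end{equation}
is parallel, totally lightlike and of rank $k$.
\end{theorem}

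The difficulty lies in finding $g$. The construction in \cite{li14} quotes the cases $k\leq 2$ from the literature and treats $k\geq 3$ in ten steps. It proves that three distributions on $M$ are integrable, introduces two systems of adapted coordinates, and rescales the metric twice, each time by the Poincar\'e lemma along leaves. The second rescaling requires a computation with second covariant derivatives. We are not aware of a different proof for general $k$; later work such as \cite{alln} quotes the result.

Our proof uses the bundle $\cE=\cH^\perp\cap\cI^\perp$. This bundle already occurs in \cite{ln,li14}, where its projection $L^\perp\subset TM$ is shown to be integrable. The new point is to keep the component that this projection forgets. The bundle $\cE$ is itself an involutive distribution on the bundle of scales $\tM\times\R$, by the first-order identity \eqref{bracket} below, and one application of the Frobenius theorem then gives $g$. No frames or case distinctions are needed, and the cases $k=1,2$ are included. Apart from the standard formulas of Section \ref{basic}, we use only the Frobenius theorem and the implicit function theorem.

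In \cite{li14}, Theorem \ref{main} is applied to twistor spinors, that is, to solutions of
\[
\nabla^{S^g}_X\ph+\tfrac1n X\cdot D^g\ph=0\qquad\text{for all }X\in TM,
\]
where $D^g$ is the Dirac operator. In signatures $(3,2)$ and $(3,3)$, real solutions with $\langle\ph,D^g\ph\rangle\neq0$ correspond to generic distributions \cite{hs}. The complementary case is \cite[Theorem 2]{li14}, which is stated there for spinors without zeros and off a singular set. We recover it in the following form, in which only the zeros have to be removed.

\begin{theorem}\label{spin}
Let $(M,g)$ be a connected, space- and time-oriented spin manifold with a real twistor spinor $\ph\not\equiv0$. Assume one of the following:
\begin{enumerate}
\item[(a)] the signature is $(2,2)$ and $\ph$ is a half-spinor;
\item[(b)] the signature is $(3,2)$ and $\langle\ph,D^g\ph\rangle\equiv0$;
\item[(c)] the signature is $(3,3)$, $\ph$ is a half-spinor and $\langle\ph,D^g\ph\rangle\equiv0$.
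\end{enumerate}
Then on the set $\{\ph\neq0\}$ the spinor $\ph$ is locally conformally equivalent to a parallel spinor, and $\ker\ph=\{X\in TM\mid X\cdot\ph=0\}$ is integrable. Moreover, $Hol(M,[g])$ preserves a totally lightlike subspace, of dimension $3$ in cases (a) and (b) and of dimension $4$ in case (c).
\end{theorem}

A closely related result is \cite[Proposition 4.2]{hsstz}, by which a pure twistor spinor with integrable kernel in signature $(m,m)$ is locally conformally equivalent to a parallel one.

Section \ref{basic} fixes the tractor conventions, Section \ref{proofsec} proves Theorem \ref{main}, and Section \ref{appl} deduces Theorem \ref{spin}.

\section{Basic facts about conformal tractor calculus}\label{basic}

The following description of $\cT(M)$ is standard \cite{beg,baju}, and the conventions are those of \cite{li14}. Each metric $g\in c$ determines an isomorphism $\Phi^g:\cT(M)\to\underline{\R}\oplus TM\oplus\underline{\R}$, by which we write tractors as triples $(\alpha,Y,\beta)$. The tractor metric and the tractor connection are
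\begin{align}
\langle(\alpha_1,Y_1,\beta_1),(\alpha_2,Y_2,\beta_2)\rangle
&=\alpha_1\beta_2+\alpha_2\beta_1+g(Y_1,Y_2),\label{metric}\\
\nc_X(\alpha,Y,\beta)
&=\bigl(X(\alpha)+K^g(X,Y),\ \nabla^g_XY+\alpha X-\beta K^g(X),\ X(\beta)-g(X,Y)\bigr).\label{conn}
\end{align}
Here
\begin{equation}\label{schouten}
K^g=\frac1{n-2}\Bigl(\frac{\scal^g}{2(n-1)}\,g-Ric^g\Bigr)
\end{equation}
is the Schouten tensor. We regard the symmetric forms $K^g$ and $Ric^g$ also as self-adjoint endomorphisms of $TM$. A tractor with components $(\alpha,Y,\beta)$ for $g$ has the components
\begin{equation}\label{change}
\Bigl(e^{-\sigma}\bigl(\alpha-Y(\sigma)-\tfrac12\beta\,\|\grad^g\sigma\|_g^2\bigr),\ \ e^{-\sigma}(Y+\beta\grad^g\sigma),\ \ e^{\sigma}\beta\Bigr)
\end{equation}
for $\tg=e^{2\sigma}g$.

Let $s^g_-$ and $s^g_+$ be the tractors whose components for $g$ are $(1,0,0)$ and $(0,0,1)$. By \eqref{change}, the line bundle $\cI=\R s_-^g$ is independent of $g$. So are $\cI^\perp=\{\beta=0\}$ and the image of any subspace of $\cI^\perp$ under $\pr_{TM}(\alpha,Y,\beta)=Y$.

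A subbundle is called parallel if $\nc_X$ preserves its sections for all vector fields $X$. Since $\nc$ is metric, the orthogonal bundle of a parallel subbundle is parallel. For connected $M$, parallel subbundles correspond to $Hol(M,c)$-invariant subspaces.

\section{Proof of Theorem \ref{main}}\label{proofsec}

Let $\cH$ and $\tM$ be as in Theorem \ref{main}. The set $\tM$ is open, because it is the set where the smooth bundle map $\beta:\cH\to\underline{\R}$ is nonzero. We first construct the metric.

\begin{proposition}\label{scale}
Every $x\in\tM$ has a neighbourhood $U\subset\tM$ with a metric $\tg\in c_{|U}$ such that $s_+^{\tg}$ is a section of $\cH_{|U}$.
\end{proposition}

\begin{proof}
We work over $\tM$ and write tractors in the splitting of an arbitrary $g\in c$. By the definition of $\tM$, the line $\cI$ is nowhere contained in $\cH^\perp$. As $\cH\subset\cH^\perp$, it is nowhere contained in $\cH$ either. Hence
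\[
\cE:=\cH^\perp\cap\cI^\perp=(\cH\oplus\cI)^\perp
\]
is a smooth subbundle, and none of its fibres contains $(1,0,0)$.

\medskip\noindent
\textbf{Step 1: An involutive distribution.}
Let $u=(a,X,0)$ and $v=(b,Y,0)$ be local sections of $\cE$. Since $K^g$ and $g$ are symmetric and $\nabla^g$ is torsion-free, \eqref{conn} gives
\begin{equation}\label{bracket}
\nc_Xv-\nc_Yu+av-bu=\bigl(X(b)-Y(a),\,[X,Y],\,0\bigr).
\end{equation}
The left side lies in $\cH^\perp$, because $\cH^\perp$ is parallel. The right side lies in $\cI^\perp$. So \eqref{bracket} is a section of $\cE$.

Let $t$ be the coordinate on the second factor of $\tM\times\R$, and define a distribution $E$ of constant rank on $\tM\times\R$ by
\[
E_{(y,t)}:=\{a\,\partial_t+X\mid(a,X,0)\in\cE_y\}.
\]
It is spanned by the vector fields $a\,\partial_t+X$ coming from sections of $\cE$. These do not depend on $t$, so
\[
[a\,\partial_t+X,\ b\,\partial_t+Y]=\bigl(X(b)-Y(a)\bigr)\partial_t+[X,Y].
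\]
This is the vector field coming from the section \eqref{bracket}. Thus $E$ is involutive.

\medskip\noindent
\textbf{Step 2: The metric.}
Since $\partial_t\notin E$, the Frobenius theorem provides a smooth function $f$ near $(x,0)$ with $df(E)=0$ and $\partial_tf\neq0$. By the implicit function theorem, the level set of $f$ through $(x,0)$ is locally the graph $t=\sigma(y)$ of a smooth function $\sigma$ on a neighbourhood $U$ of $x$. Along this graph $E$ is tangent to it, and is therefore annihilated by $dt-d\sigma$. In other words,
\begin{equation}\label{pde}
a=X(\sigma)\qquad\text{for all }(a,X,0)\in\cE_{|U}.
\end{equation}
Now pass to the splitting of $\tg=e^{2\sigma}g$. By \eqref{change} and \eqref{pde}, every element of $\cE_{|U}$ has first component zero. By \eqref{metric}, this says that $s_+^{\tg}\in\cE^\perp=\cH\oplus\cI$. So at each point of $U$, the fibre of $\cH$ contains a tractor with $\tg$-components $(\lambda,0,1)$ for some $\lambda\in\R$. Its squared length is $2\lambda$, and $\cH$ is totally lightlike. Hence $\lambda=0$.
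\end{proof}

It remains to translate from tractors to tensors. The next lemma is known, see \cite[Lemma 1]{ln} and \cite[Section 3]{li14}; for the vanishing of the scalar curvature by nilpotency compare \cite[Section 2]{alln}. We include the proof.

\begin{lemma}\label{dict}
Let $L$ be a totally lightlike distribution on $(U,g)$. The bundle $\cH$ defined by \eqref{normal} is parallel if and only if \eqref{walker} holds.
\end{lemma}

\begin{proof}
For $X\in TU$ and $Y\in\Gamma(L)$, formula \eqref{conn} reads
\[
\nc_X(0,0,1)=\bigl(0,-K^g(X),0\bigr),\qquad
\nc_X(0,Y,0)=\bigl(g(K^g(X),Y),\,\nabla^g_XY,\,-g(X,Y)\bigr).
\]
If $K^g(X)\in L$, then $g(K^g(X),Y)=0$. Hence $\cH$ is parallel if and only if $L$ is parallel and $K^g(TU)\subset L$.

A self-adjoint endomorphism $A$ with image in $L$ satisfies $g(A^2\,\cdot,\cdot)=g(A\,\cdot,A\,\cdot)=0$, so it is nilpotent and has trace zero. Now $\tr Ric^g=\scal^g$ and $\tr K^g=-\scal^g/(2n-2)$. Each of the inclusions $K^g(TU)\subset L$ and $Ric^g(TU)\subset L$ therefore forces $\scal^g=0$. Then $Ric^g=-(n-2)K^g$ by \eqref{schouten}, and the other inclusion follows.
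\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the density of $\tM$ we argue as in \cite{ln,li14}. Suppose that $\cH\subset\cI^\perp$ over a nonempty open set, and let $(\alpha,Y,0)$ be any local section of $\cH$ there. Its derivative along any $X$ lies in $\cH$, so the third component $-g(X,Y)$ of this derivative vanishes. Thus $Y=0$, which shows that $\cH\subset\cI$ over this set. Then the middle component $\alpha X$ of the derivative vanishes as well, so $\alpha=0$. This contradicts $k\geq1$.

Near a point of $\tM$, use Proposition \ref{scale} to choose $g$ with $s_+^g\in\cH$. Every $h=(\alpha,Y,\beta)\in\cH$ then has $\alpha=\langle h,s^g_+\rangle=0$, and $h-\beta s_+^g=(0,Y,0)$ lies in $\cH\cap\cI^\perp$. So $\cH$ has the form \eqref{normal} with $L=\pr_{TM}(\cH\cap\cI^\perp)$. In particular, $L$ is a smooth, totally lightlike distribution of rank $k-1$, and Lemma \ref{dict} gives \eqref{walker}. Since $L$ is locally parallel for a torsion-free connection, it is integrable on $\tM$.

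For the converse, the bundle \eqref{normal} has rank $k$, is totally lightlike by \eqref{metric}, and is parallel by Lemma \ref{dict}.
\end{proof}

\begin{remark}
The map $(y,t)\mapsto e^{2t}g_y$ identifies $M\times\R$ with the cone of metrics in $c$. The correspondence between $\cI^\perp$ and the tangent spaces of this cone, used in Step 1, is familiar from the ambient description of tractors \cite{cg}, and \eqref{bracket} expresses that the normal Cartan connection is torsion-free. In these terms, the first rescaling in \cite{li14} solves \eqref{pde} on the subbundle $\cH\cap\cI^\perp\subset\cE$, and the second corrects the solution so that \eqref{pde} holds on all of $\cE$.
\end{remark}

\begin{remark}
The decomposition of $M$ according to the position of $\cI$ relative to $\cH$ is an instance of the curved orbit decompositions of \cite{cgh}. Proposition \ref{scale} fails at every point outside $\tM$, since $s_+^g\notin\cI^\perp$ for all $g$. On $\tM$, the freedom in the choice of metric is also explicit. By \eqref{change}, the tractor $s_+^{\tg}$ for $\tg=e^{2\sigma}g$ is a multiple of the tractor with $g$-components $(-\frac12\|\grad^g\sigma\|_g^2,-\grad^g\sigma,1)$. So if $s_+^g\in\cH$, then $s_+^{\tg}\in\cH$ exactly when $\grad^g\sigma\in L$.
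\end{remark}

\begin{example}
Let $g$ be the flat metric on $M=\R^{p,q}$, and let $N\subset\R^{p,q}$ be a totally lightlike subspace of dimension $k\geq1$. The tractor fields $x\mapsto(0,w,g(w,x))$ with $w\in N$ are parallel and span a totally lightlike bundle $\cH$ of rank $k$. Here $M\setminus\tM=N^\perp$ and $L_x=N\cap x^\perp$. The dimension of $L_x$ jumps to $k$ on $N^\perp$, so in this example Theorem \ref{main} holds on no set larger than $\tM$.
\end{example}

\section{Application to twistor spinors}\label{appl}

We follow the deduction in \cite[Section 4]{li14}, and in addition determine $\tM$. Let $(M,c)$ be connected, space- and time-oriented and spin. We use these standard facts about the real spin tractor bundle $\cS$, see \cite{baju,leihabil,hs}.

The bundle $\cS$ has a connection and a parallel Clifford multiplication by $\cT(M)$ with $v\cdot v\cdot\psi=-\langle v,v\rangle\psi$. A metric $g\in c$ splits it into two copies of the spinor bundle, $\cS\cong S^g\oplus S^g$. The first summand is the kernel of multiplication by $s_+^g$, and the second is the kernel of multiplication by $s_-^g$. On each summand, $(0,X,0)$ acts up to sign as Clifford multiplication by $X$. The parallel sections of $\cS$ are exactly
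\begin{equation}\label{psi}
\psi=\bigl(\ph,-\tfrac1nD^g\ph\bigr),\qquad\ph\text{ a twistor spinor for }g.
\end{equation}
Splitting the same $\psi$ with $e^{2\sigma}g$ gives the conformally equivalent twistor spinor $e^{\sigma/2}\ph$, under the usual identification of the spinor bundles.

If $\psi\neq0$ is parallel, then $\ker\psi=\{v\in\cT(M)\mid v\cdot\psi=0\}$ is invariant under parallel transport, so it is a parallel subbundle. It is totally lightlike by the Clifford relation.

\begin{proposition}\label{parallel}
Let $\psi\neq0$ be a parallel spin tractor with twistor spinor $\ph$, and suppose that $\cH=\ker\psi$ is nonzero. Then on $\tM$ the spinor $\ph$ is locally conformally equivalent to a parallel spinor, and $\ker\ph=L$ is integrable. If $\cH$ has the maximal possible rank $\min(p,q)+1$, then $\tM=\{\ph\neq0\}$.
\end{proposition}

\begin{proof}
Near a point of $\tM$, Proposition \ref{scale} gives a metric $g$ with $s_+^g\cdot\psi=0$. By \eqref{psi} this means $D^g\ph=0$, and the twistor equation becomes $\nabla^{S^g}\ph=0$. As $\psi=(\ph,0)$, we have $(0,X,0)\in\cH$ if and only if $X\cdot\ph=0$. So $\ker\ph=L$ by \eqref{normal}, and $L$ is integrable by Theorem \ref{main}.

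A point $x$ lies outside $\tM$ if and only if $\cH_x+\cI_x$ is totally lightlike. If $\cH$ has maximal rank, this is equivalent to $\cI_x\subset\cH_x$. That in turn means $s^g_-\cdot\psi(x)=0$, or $\ph(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
In signatures $(m,m)$ and $(m+1,m)$, a real spinor is called pure if its kernel under Clifford multiplication has dimension $m$. Every nonzero real half-spinor in signature $(3,3)$ is pure. A nonzero real spinor in signature $(4,3)$, or half-spinor in signature $(4,4)$, is pure if and only if it has length zero for the invariant inner product. For these facts see \cite{br}.

Let $\psi$ be the parallel spin tractor \eqref{psi}, which has no zeros. In case (a) it is pointwise a half-spinor in signature $(3,3)$. In cases (b) and (c) it is pointwise a spinor in signature $(4,3)$ or a half-spinor in signature $(4,4)$, and $\langle\psi,\psi\rangle$ is a constant multiple of $\langle\ph,D^g\ph\rangle=0$, see \cite{hs}. So $\psi$ is pure in all three cases, and the parallel bundle $\ker\psi$ has the maximal rank $3$, $3$ or $4$, respectively. Proposition \ref{parallel} gives the remaining assertions.
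\end{proof}

\end{document}
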